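# Long-term motion of a test particle in an arbitrarily time-varying gravitomagnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bound orbits around a slowly rotating source whose spin $\mathbf S(t)$ changes in both magnitude and direction. For every stable orbit, however eccentric or relativistic, we prove that the energy, size and eccentricity depend on the history of the source only through the current value of $\mathbf S\cdot\mathbf L$, where $\mathbf L$ is the orbital angular momentum. The error is bounded in terms of the derivatives of $\mathbf S$. The bound also holds in the Kerr geometry, resonant orbits included, and for ordinary spin-down it is uniform over an infinite time. We obtain the response to first order in the spin in closed form, and prove that an increase of $\mathbf S\cdot\mathbf L$ always raises both turning points and lowers the eccentricity. In the weak field, our formulas extend and reconcile the known rates of the Keplerian elements. We apply them to LAGEOS, to the double pulsar and to a star orbiting a precessing black hole.

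## I. Introduction

In General Relativity a rotating mass generates a gravitomagnetic (GM) field, and a change in the rotation produces an analogue of Faraday induction [1,2]. Since real bodies spin down, spin up and precess, it is natural to ask what happens to the orbits around them.

Bini et al. [2] and Chicone and Mashhoon [3] considered a spin with fixed axis and linearly varying magnitude, and found a secular change of the semimajor axis. In [3] it was concluded that essentially all orbits are unstable and, from numerical integrations, that the motion is probably chaotic. For the same law, Ruggiero and Iorio [4] computed the mean rates of the six Keplerian elements to first order in the eccentricity. More recently Iorio [5] treated a precessing spin at any eccentricity, finding rates of up to 7% per year for the semimajor axis around a supermassive black hole. These weak-field rates are evaluated on a fixed reference orbit, so they do not say how long a trend lasts.

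In the strong field, Hughes [6] applied the adiabatic invariance of the actions to a Kerr black hole with fixed axis and any spin. He gave formulas for circular equatorial orbits and for slightly eccentric weak-field ones. For generic orbits he observed numerically that spin-up enlarges and circularizes prograde orbits. The averaging argument he uses supplies no error bound, and does not cover orbits with commensurate radial and polar frequencies. The published eccentricity rates also appear to conflict: prograde spin-up lowers the eccentricity in [4] and [6], but raises it according to the formula in [5].

In this paper we let the vector $\mathbf S(t)$ follow an arbitrary slow law, and we make no expansion in the eccentricity or in the field strength. Our main results are the long-time estimate (14), valid for every stable orbit, and the closed-form response (20), (24), whose signs we prove. They contain the earlier weak-field rates as special cases and account for the differences among them. The technique is classical one-frequency averaging [7]. It applies here because, to first order in the spin, the source couples to the size and shape of the orbit through the radial phase alone.

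## II. Motion in a non-stationary gravitomagnetic spacetime

We use $G=c=1$ until Sec. IV. We write $\mathbf r=r\,\mathbf e_r$, denote by $\mathbf p$ the canonical momentum per unit mass, and set
$$\mathbf L=\mathbf r\times\mathbf p=L\hat{\mathbf L},\qquad \sigma=\mathbf S\cdot\mathbf L .$$
Consider first the metric
$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2\left|d\mathbf e_r-\mathbf w\times\mathbf e_r\,dt\right|^2,\qquad f=1-\frac{2M}{r},\quad \mathbf w=\frac{2\mathbf S(t)}{r^3}. \tag{1}$$
In isotropic coordinates, keeping only the terms linear in $M/r$ or in $\mathbf S$, this is the metric of [1–4] with vector potential $\mathbf A=\mathbf S(t)\times\mathbf r/r^3$. The variation of $\mathbf S$ requires stresses outside the source [1,2]; as in those works, we take the spacetime as given.

The timelike geodesics of (1), parametrized by $t$, have the Hamiltonian
$$H=h+\frac{2\sigma}{r^3},\qquad h=\sqrt{f\left(1+fp_r^2+L^2/r^2\right)} . \tag{2}$$
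If we replace $h$ by the Newtonian expression $p_r^2/2+L^2/2r^2-M/r$, Hamilton's equations give, to first order in $\mathbf S$, the equation of motion of [4]:
$$\frac{d\mathbf v}{dt}+\frac{M\mathbf r}{r^3}=\frac{2\dot{\mathbf S}\times\mathbf r}{r^3}-2\,\mathbf v\times(\nabla\times\mathbf A). \tag{3}$$

For either choice of $h$, the angular variables enter (2) only through $\mathbf L$, which generates rotations. Hence
$$\dot{\mathbf L}=\mathbf w\times\mathbf L,\qquad \dot{\mathbf e}_r=\Big(\mathbf w+\frac{\partial h}{\partial L}\hat{\mathbf L}\Big)\times\mathbf e_r . \tag{4}$$
The orbit is therefore planar in a frame that rotates with angular velocity $\mathbf w(t,r(t))$. Denoting by $E$ the value of $H$, we have exactly, for any $\mathbf S(t)$,
$$\dot L=0,\qquad \dot\sigma=\dot{\mathbf S}\cdot\mathbf L,\qquad \dot E=\frac{2\dot\sigma}{r^3}. \tag{5}$$
The conservation of $L$ reflects the Killing tensor found in [8,9] for constant spin; it was remarked in [10] that stationarity is not needed for it.

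The metric (1) omits the terms quadratic in the spin, and one might fear that these accumulate over long times. We therefore also consider the spacetime whose metric at each $t$ is the Boyer–Lindquist Kerr metric with spin vector $\mathbf S(t)$. This is the model of [6], with the axis set free. With $\mathbf b=\mathbf S/M$ and $\Delta_r=r^2-2Mr+b^2$, its Hamiltonian $H=E$ is the positive root of
$$
\begin{aligned}
\Delta_r\,p_r^2&=\frac{\left[(r^2+b^2)E-\mathbf b\cdot\mathbf L\right]^2}{\Delta_r}-r^2-K+2E\,\mathbf b\cdot\mathbf L-b^2E^2,\\
K&=L^2+(1-E^2)(\mathbf b\cdot\mathbf e_r)^2 .
\end{aligned}\tag{6}
$$
For constant $\mathbf S$, $K$ is a form of Carter's constant [11].

We treat the three Hamiltonians together, setting $K=L^2$ for the first two. Each is smooth in $\mathbf S$ and satisfies
$$H=h+\frac{2\sigma}{r^3}+O(S^2),\qquad K=L^2+O(S^2). \tag{7}$$
When $\mathbf S$ is frozen, $E$, $K$ and $\sigma$ are conserved, and $p_r^2$ is a function of $r,E,K,\sigma$ and $S^2$.

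## III. Perturbation of the relativistic motion

In this section $M=1$. At each instant we attach to the particle the frozen orbit through its position and momentum. We write its turning radii as $p/(1\pm e)$ and its radial action as
$$J=\frac1{2\pi}\oint p_r\,dr .$$
We call an orbit of $h$ *stable* if $0\le e<1$ and, in the relativistic case, $p>6+2e$. On such an orbit, $\nu$ is the radial frequency, $\langle\cdot\rangle$ is the average over $t$, and
$$\kappa=\langle 2/r^3\rangle .$$

Circular orbits need no separate treatment. The two turning points are zeros of an analytic function, separated from its other zeros. Their sum and product, and hence $p$ and $e^2$, are thus smooth in $(E,K,\sigma,S^2)$ even when they merge. The substitution $r=p/(1+e\cos\chi)$ turns $J$, $\nu$ and $\kappa$ into integrals even in $e$, so these are smooth too. Since $\partial J/\partial E>0$, we may use $(J,K,\sigma,S^2)$ as parameters.

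**Long-time behaviour.** Fix an integer $k\ge1$ and an interval $0\le t\le T$, where $T$ may be infinite. For a history of class $C^{k+1}$, define
$$s=\sup|\mathbf S|,\qquad \varepsilon=\sum_{j=1}^k\sup|\mathbf S^{(j)}|+\int_0^T\Big(|\mathbf S^{(k+1)}|+s\sum_{j=1}^k|\mathbf S^{(j)}|\Big)dt, \tag{8}$$
where $\mathbf S^{(j)}=d^j\mathbf S/dt^j$.

Let the initial phase point lie on a stable orbit of $h$ with constants $J_0,L_0$. Let $U$ be the region of phase space filled by the orbits of $h$ in the same potential well with $J\le J_0+\rho$ and $|L-L_0|\le\rho$. We choose $\rho$ so small that all of them are stable; then $U$ is compact. The $O$ symbols below are uniform on $U$ and do not depend on $T$ or on the history. For the moment, suppose that the particle stays in $U$.

A constant $F$ of the frozen motion changes only through its explicit dependence on the spin: $\dot F=\dot{\mathbf S}\cdot\partial F/\partial\mathbf S$. By (7), for all three Hamiltonians,
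$$\dot\sigma=\dot{\mathbf S}\cdot\mathbf L,\qquad \dot K=O(s|\dot{\mathbf S}|),\qquad \dot E=\frac{2\,\dot{\mathbf S}\cdot\mathbf L}{r^3}+O(s|\dot{\mathbf S}|). \tag{9}$$
At $\mathbf S=0$, Eq. (7) also gives $\partial p_r/\partial E=1/\dot r$ and $\partial p_r/\partial\sigma=-2/(r^3\dot r)$. Thus $\partial J/\partial E=1/\nu$ and $\partial J/\partial\sigma=-\kappa/\nu$, and the chain rule yields
$$\dot J=Y_0\,\dot{\mathbf S}\cdot\mathbf L+O(s|\dot{\mathbf S}|),\qquad Y_0=\frac1\nu\Big(\frac{2}{r^3}-\kappa\Big). \tag{10}$$

The function $Y_0$ depends only on $Z=(r,p_r,L)$, and has zero mean on each orbit of $h$. Let $Z_\tau$ be the flow of $h$, which is periodic with period $P=2\pi/\nu$, and define
$$Y_j(Z)=\frac1P\int_0^P\tau\,Y_{j-1}(Z_\tau)\,d\tau,\qquad j=1,\dots,k. \tag{11}$$
Each $Y_j$ is smooth and has zero mean, and an integration by parts shows that $\{Y_j,h\}=Y_{j-1}$. Since $\{\mathbf L,h\}=0$, along the true motion we have $d(Y_j\mathbf L)/dt=Y_{j-1}\mathbf L+O(s)$. The following sum therefore telescopes:
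$$\frac{d}{dt}\Big[J+\sum_{j=1}^k(-1)^jY_j\,\mathbf S^{(j)}\!\cdot\mathbf L\Big]=(-1)^kY_k\,\mathbf S^{(k+1)}\!\cdot\mathbf L+O\Big(s\sum_{j=1}^k|\mathbf S^{(j)}|\Big). \tag{12}$$
Integrating (12) and the second of Eqs. (9), we obtain
$$|J(t)-J(0)|+|K(t)-K(0)|\le C\varepsilon . \tag{13}$$

On $U$, the frozen $J$ and $\sqrt K$ differ by $O(s)$ from the quantities that define $U$. If $s$ and $\varepsilon$ are small enough, (13) prevents the particle from ever reaching the boundary of $U$. This removes our provisional assumption.

Now let $X$ be any smooth function of $(J,K,\sigma,S^2)$. Let $X'$ denote $\partial X/\partial\sigma$ at the initial $J$ and $K$, with $\sigma=S^2=0$. We apply the mean value theorem between the times $0$ and $t$:

- The changes of $J$ and $K$ are $O(\varepsilon)$, by (13).
- The change of $S^2$ is at most $2s\int|\dot{\mathbf S}|dt\le2\varepsilon$.
- The coefficient of $\Delta\sigma$ is $X'+O(s+\varepsilon)$. Since $\Delta\sigma$ is both $O(s)$ and $O(\int|\dot{\mathbf S}|dt)$, replacing this coefficient by $X'$ costs $O(\varepsilon)$.

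We have proved the following statement.

> *For each stable initial orbit, each $k$ and each $X$, there are constants $\varepsilon_0>0$ and $C$, independent of $T$ and of the spin history, with the following property. If $s,\varepsilon\le\varepsilon_0$, the particle remains bound for $0\le t\le T$, and*
> $$\big|X(t)-X(0)-X'\,[\sigma(t)-\sigma(0)]\big|\le C\varepsilon . \tag{14}$$
> *This applies to $X=E$, $p$, $e^2$ and $\partial E/\partial J$, in the metric (1), in its Newtonian limit and in the Kerr metric. The constants are uniform on compact sets of stable orbits.*

No non-resonance condition was needed. Moreover, $|\sigma|\le s\sqrt K$, so that
$$|X(t)-X(0)|\le 2s\sqrt{K(0)}\,|X'|+O(\varepsilon). \tag{15}$$
The trends found in [2–5] are therefore derivatives of a bounded function of the current state. They reverse when $\sigma$ reverses its course.

Three examples show the size of $\varepsilon$.

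- **Linear law.** For $\mathbf S=\mathbf S_0+\mathbf S_1t$, with the two vectors in any directions, $k=1$ gives $\varepsilon=|\mathbf S_1|+s|\Delta\mathbf S|$. Relative to $|\Delta\mathbf S|$, this is $1/T+s$.
- **Spin-down.** If the axis is fixed and both $|\mathbf S|$ and $|\dot{\mathbf S}|$ decrease, then $\varepsilon\le2|\dot{\mathbf S}(0)|+s^2$, even for $T=\infty$.
- **Uniform precession.** At a rate $\Omega_p\le1/2$, we have $\varepsilon\le2s\Omega_p+s\Omega_pT(\Omega_p^k+2s)$. For slow precession, $\varepsilon\ll s$ as long as the number of cycles is small compared with both $\Omega_p^{-k}$ and $1/s$.

Some condition of this kind is necessary. By (5), raising $\sigma$ at each periastron and lowering it at each apastron pumps energy into the orbit.

**Orientation.** The function $W=\nu Y_1\sigma$ satisfies $\{W,h\}=(2/r^3-\kappa)\sigma$. Its unit-time flow is a canonical transformation that moves points by $O(s)$. Writing $h=E_0(J,L)$, it turns $H$ into
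$$\mathcal H=E_0(J,L)+\kappa(J,L)\,\mathbf S(t)\cdot\mathbf L, \tag{16}$$
plus a remainder which, with its phase-space derivatives, is $O(s^2+|\dot{\mathbf S}|)$. Up to errors of this order, the mean orbital plane, the mean anomaly $\mathcal M$ and the angular velocity of the line of apsides obey
$$\frac{d\hat{\mathbf L}}{dt}=\kappa\,\mathbf S(t)\times\hat{\mathbf L},\qquad \dot{\mathcal M}=\partial_J\mathcal H,\qquad \boldsymbol\Omega_{\rm aps}=\kappa\mathbf S+\hat{\mathbf L}\,(\partial_L-\partial_J)\mathcal H . \tag{17}$$
The derivatives are taken at fixed $\sigma$, and the last two equations require $e>0$.

By (13), $\kappa$ is constant up to $O(s+\varepsilon)$. The first equation is then linear and its flow is a rotation, so errors only add up. Its solution approximates the true $\hat{\mathbf L}$ to within
$$O\Big(s+\int_0^T|\dot{\mathbf S}|\,dt+s(s+\varepsilon)T\Big).$$
It supplies the $\sigma(t)$ needed in (14).

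For a fixed axis, the mean inclination is constant and the node advances by $\kappa\int S\,dt$. For $\dot{\mathbf S}=\boldsymbol\Omega_p\times\mathbf S$, we pass to the co-precessing frame, as in magnetic resonance. There $\hat{\mathbf L}$ turns about the constant vector $\kappa\mathbf S-\boldsymbol\Omega_p$, so $\sigma$ oscillates sinusoidally at the frequency $|\kappa\mathbf S-\boldsymbol\Omega_p|$.

**Size and shape.** It remains to compute the coefficients $X'$. The derivatives of $J$ found above give $E'=\kappa$, an instance of the first law for Kerr orbits [12]. For the other coefficients, put
$$q=p-6,\qquad x=\cos\chi,\qquad z=1+ex,\qquad y=q-2ex .$$
A Schwarzschild orbit has $r=p/z$ and [13]
$$L^2=\frac{p^2}{p-3-e^2},\qquad E^2=\frac{(p-2)^2-4e^2}{p\,(p-3-e^2)},\qquad \frac{dt}{d\chi}\propto\frac{1}{z^2(y+4)\sqrt y}. \tag{18}$$
Hence $\kappa=2m/p^3$, where $m=\langle z^3\rangle$ is a ratio of complete elliptic integrals.

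Take $e>0$. To first order in $\sigma$, the inverse turning radii $u_\pm=(1\pm e)/p$ solve
$$V(u)+2\sigma u^3=E,\qquad V^2=(1-2u)(1+L^2u^2).$$
At $\sigma=0$ we have $E^2-V^2=2L^2(u-u_-)(u_+-u)(\tfrac12-\tfrac2p-u)$, whence
$$\frac{dV}{du}(u_\pm)=\pm\frac{L^2e\,(q\mp2e)}{Ep^2}.$$
Differentiating the turning-point equation and using $E'=2m/p^3$, we find
$$u_\pm'=\pm\frac{2E}{pL^2e}\;\frac{m-(1\pm e)^3}{q\mp2e}. \tag{19}$$
Both derivatives are negative, because $(1-e)^3<m<(1+e)^3$.

From $p'/p=-\tfrac p2(u_+'+u_-')$ we get
$$\boxed{\;\frac{p'}{p}=\frac{2E}{L^2(q^2-4e^2)}\Big[q(3+e^2)+2+6e^2-2m\Big]\;} \tag{20}$$
and from $e'=\tfrac p2[(1-e)u_+'-(1+e)u_-']$ we get
$$e'=-\frac{2E\,D}{L^2e\,(q^2-4e^2)},\qquad D=(1-e^2)\left[q(1+e^2)+4e^2\right]-(q-2e^2)\,m . \tag{21}$$

The sign of $D$ is not evident, and we determine it from two identities. The first is checked by comparing powers of $x$:
$$
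\begin{aligned}
&(1-e^2)\left[q(1+e^2)+4e^2\right]-(q-2e^2)z^3+e(3+e^2)\,xyz\\
&\qquad=e^2(1-x^2)\left[(q-2e^2)(2+z)-(3+e^2)(y-2)\right].
\end{aligned}\tag{22}
$$
The second is
$$\frac{d}{d\chi}\,\frac{\sqrt y\,\sin\chi}{z(y+4)}=\frac{1}{z^2(y+4)\sqrt y}\left\{xyz+e(1-x^2)\Big[z+y-\frac{2yz}{y+4}\Big]\right\}. \tag{23}$$
The prefactor in (23) is the weight in (18), so the expression in braces has zero time average. We average (22) and use this fact to eliminate $\langle xyz\rangle$. Inserting the result in (21) gives
$$\boxed{\;e'=-\frac{2E\,e}{L^2(q^2-4e^2)}\left\langle\sin^2\chi\Big[(p-3-e^2)(2+z)-\frac{2(3+e^2)\,zy}{y+4}\Big]\right\rangle\;} \tag{24}$$
On a stable orbit, $p-3-e^2>3+2e-e^2\ge3+e^2$. Also $2+z>2z$ and $0<y/(y+4)<1$. The square bracket in (24) is therefore positive at every point, and we reach the following conclusion.

> *On every stable eccentric orbit, to first order in the spin, an increase of $\mathbf S\cdot\mathbf L$ strictly raises the energy, the periastron, the apastron and the semi-latus rectum, and strictly lowers the eccentricity.*

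This proves, for slow rotation, the trends seen numerically in [6], and extends them to changes of the spin direction. As a check, for $e\to0$ we have $m=1$ and $E/L=(p-2)p^{-3/2}$, so that (20) becomes
$$\frac{\Delta p}{p}=\frac{6(p-2)}{p^{3/2}(p-6)}\,\Delta(\mathbf S\cdot\hat{\mathbf L}). \tag{25}$$
This agrees with the spin term of Eq. (3.7) of [6].

## IV. Perturbation of the Newtonian motion

We now take the Newtonian $h$ and restore $G$ and $c$. Let $a$ and $e$ be the mean elements, defined by $J+L=\sqrt{GMa}$ and $L=\eta\sqrt{GMa}$ with $\eta=\sqrt{1-e^2}$. They are constant by (13). With $n=\sqrt{GM/a^3}$, we have
$$\kappa=\frac{2G}{c^2a^3\eta^3},$$
and the effect of the spin is measured by
$$\xi(t)=\frac{G\,\mathbf S\cdot\hat{\mathbf L}}{c^2na^3}.$$

Equations (16) and (17) give the radial frequency $n(1-6\xi/\eta^2)$. Equations (20) and (21), in the limit of large $p$, where $m\to\eta^3$, give the turning points. For the anomalistic period $P_b$ and the turning-point (tp) elements we thus have, at any eccentricity,
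$$\frac{\Delta P_b}{P_b}=\frac{6\,\Delta\xi}{\eta^2},\qquad \frac{\Delta p_{\rm tp}}{p}=\frac{2(3+e^2)}{\eta^3}\Delta\xi,\qquad \Delta e_{\rm tp}=-\frac{2e(2+\eta)}{\eta(1+\eta)}\Delta\xi . \tag{26}$$

The osculating elements are built from the velocity instead of the momentum, a distinction familiar for velocity-dependent forces [14]. Here $\mathbf v=\mathbf p+\mathbf w\times\mathbf r$, so that
$$\frac{v^2}{2}-\frac{GM}{r}=E+O(S^2),\qquad \mathbf r\times\mathbf v=\mathbf L+\frac{2G}{c^2r}\left[\mathbf S-(\mathbf S\cdot\mathbf e_r)\mathbf e_r\right]. \tag{27}$$
We insert $E=-GM/2a+\kappa\sigma$ and put $\mathbf e_t=\hat{\mathbf L}\times\mathbf e_r$. For $e\gg|\xi|$, up to errors $O(\varepsilon+s^2)$, the osculating semimajor axis, eccentricity and orbit normal are
$$a_{\rm osc}=a\Big(1+\frac{4\xi}{\eta^2}\Big),\qquad e_{\rm osc}=e+\frac{2\xi}{e}\Big(1-\frac{\eta a}{r}\Big),\qquad \mathbf e_n=\hat{\mathbf L}+\frac{2G\,(\mathbf S\cdot\mathbf e_t)}{c^2rL}\,\mathbf e_t . \tag{28}$$
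These are the elements themselves, for any slow spin history, and the earlier rates follow from them.

Averaging (28) over an orbit, with $\langle a/r\rangle=1$, and differentiating gives
$$\dot a_{\rm osc}=\frac{4a\dot\xi}{\eta^2},\qquad \dot e_{\rm osc}=\frac{2(1-\eta)\dot\xi}{e},$$
which are Eqs. (40) and (41) of [5]. The periodic terms in (28) have amplitudes proportional to the current spin, as do the oscillations of eccentricity and inclination reported in [3]. To first order in the spin, these oscillations are regular.

The rates of [4] are instead changes from one periastron to the next, for a fixed axis and $S=S_0+S_1(t-t_0)$. Let $I$ and $\Omega$ be the inclination and node of $\hat{\mathbf L}$, and let $u$ now denote the argument of latitude. The last of Eqs. (28) gives
$$I_{\rm osc}=I-\frac{2GS\sin I\cos^2u}{c^2rL},\qquad \Omega_{\rm osc}=\Omega-\frac{GS\sin2u}{c^2rL}.$$
At periastron, $r=a(1-e)$, $u=\omega$, and $\omega_{\rm osc}=\omega-(\Omega_{\rm osc}-\Omega)\cos I$.

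During one revolution $L$ and $I$ are constant by (4), and $E$ changes by $\kappa\dot\sigma P_b$ by (5). By time reversal, the part of $S(t)$ that is odd about the apastron passage does not contribute at first order to the advances of $\Omega$ and $\omega$. These therefore take the Lense–Thirring values for the spin $\bar S=S_0+\pi S_1/n$. With $\gamma=GS_1/(c^2na^3)$, the mean rates of the osculating elements are
$$
\begin{aligned}
\langle\dot a\rangle&=\frac{4\gamma a\cos I}{1-e^2},\\
\langle\dot e\rangle&=-\frac{2\gamma\cos I}{e}\left(\sqrt{\frac{1+e}{1-e}}-1\right),\\
\langle\dot I\rangle&=-\frac{2\gamma\sin I\cos^2\omega}{(1-e)\eta},\\
\langle\dot\Omega\rangle&=\kappa\bar S-\frac{\gamma\sin2\omega}{(1-e)\eta},\\
\langle\dot\omega\rangle&=-3\kappa\bar S\cos I+\frac{\gamma\cos I\sin2\omega}{(1-e)\eta}.
\end{aligned}\tag{29}
$$
The radial frequency equals the Keplerian mean motion of $a_{\rm osc}$, in accord with the null result of [4] for the mean anomaly.

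The first rate was obtained in [3]. To first order in $e$, the first four reduce to those of [4]. The fifth supplies a factor $1+e$ that is missing from the $\sin2\omega$ term in the arXiv version of [4]. This factor is required, because the radial and transverse accelerations do not depend on $\omega$, so neither can $\dot\omega+\dot\Omega\cos I$.

The apparent conflict over the eccentricity is now resolved. For small $e$, in units of $\dot\xi$, its rate is:

| Definition of the eccentricity | Rate |
|---|---|
| Osculating, sampled at periastron [4] | $-(2+e)$ |
| Osculating, sampled at apastron | $2-e$ |
| Osculating, averaged over the orbit [5] | $e$ |
| From the turning points, as in [6] | $-3e$ |

Only the last describes the radial range of the actual trajectory.

## V. Comparison with the observations

We begin with LAGEOS, using the values adopted in [4]: $a=12270$ km, $I=110^\circ$, $S=5.86\times10^{33}\ {\rm kg\,m^2\,s^{-1}}$ and $S_1=-5.6\times10^{16}\ {\rm kg\,m^2\,s^{-2}}$. Then $\xi=-1.7\times10^{-12}$ and
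$$\langle\dot a\rangle=+2.6\times10^{-14}\ {\rm m\,yr^{-1}} .$$
The sign is opposite to that quoted in [4], because the orbit is retrograde and spin-down increases $\sigma$. Equation (28) also bounds the total effect. Even if the Earth lost all of its spin, GM induction would change the semimajor axis by only $4a|\xi|\simeq0.09$ mm.

For a binary pulsar, the relevant observable is the orbital period. With a fixed axis, (26) gives
$$\dot P_b^{\rm GM}=\frac{12\pi\dot S\cos I}{Mc^2(1-e^2)} . \tag{30}$$
A pulsar rotating at angular velocity $\Omega_s$ also loses mass at the rate $\dot M=\Omega_s\dot S/c^2$, which contributes $-2P_b\dot M/M$ to $\dot P_b$ [15]. The ratio of (30) to this term is
$$-\frac{3n\cos I}{\Omega_s(1-e^2)},$$
independently of the moment of inertia and of the braking torque.

For PSR J0737−3039A, the spin period is 22.7 ms, its derivative is $1.76\times10^{-18}$, and $M=2.59\,M_\odot$ [16]. With a moment of inertia of $10^{38}\ {\rm kg\,m^2}$, we find $\dot P_b^{\rm GM}\simeq-2\times10^{-22}$. This is only an order of magnitude, since the masses are comparable. It is about $10^{-5}$ of the mass-loss term, and far below the measurement uncertainty of $8\times10^{-17}$ [16].

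Finally, consider the example of [5]. A star moves on a nearly circular orbit at 100 Schwarzschild radii from a maximally spinning black hole of $4.5\times10^6M_\odot$, whose axis precesses at $\Omega_p=0.1\,n$. We use (17) and (28) as leading-order estimates, since we have not evaluated the constant in (14).

Here $|\xi|\le200^{-3/2}=3.5\times10^{-4}$ and $\kappa S\ll\Omega_p$, so $\sigma$ oscillates with the precession period of 46 days. The osculating semimajor axis stays within
$$4|\xi|\le0.14\%$$
of its mean value. The rate of 7% per year is thus the greatest slope of a small oscillation, and it changes sign every 23 days.

## VI. Conclusions

We have determined the long-term response of a stable bound orbit to a slowly varying spin of arbitrary history. The radial action and the Carter-type constant are conserved to within the bound (13). The size and shape of the orbit follow the single quantity $\mathbf S\cdot\mathbf L$, according to (14), (20) and (24), and its plane obeys the linear equation (17). An increase of $\mathbf S\cdot\mathbf L$ always enlarges and circularizes the orbit. The secular rates in the literature are derivatives of this bounded response, for different definitions of the orbital elements.

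The closed forms are of first order in the spin, and the estimates are not uniform up to the separatrix. The spacetimes are prescribed and have constant mass. For a material source, the effects of oblateness and of the process that changes the spin must be added separately. An estimate valid for every orbit of a rapidly rotating black hole, where radial–polar resonances enter at leading order, lies beyond the present argument.
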